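\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\uE}{\underline{\mathsf{E}}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Cluster quotients via the horseshoe lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen showed that every higher cluster category of Dynkin type $A$ or $D$ is triangle equivalent to an ideal quotient of a $1$- or a $2$-cluster category. His proof rests on Amiot's classification of finite triangulated categories.

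\medskip\noindent
We give a short proof which uses the horseshoe lemma instead. It treats types $A$, $D$, and $E$ together, and we determine the exact parity condition in type $D$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Two constructions of triangulated categories are compared below. Throughout, $k$ is an algebraically closed field, and categories and functors are $k$-linear.

{\bf Ideal quotients.} Given an additive subcategory $\BX$ of a triangulated category $\sT$, one forms $\sT/\BX$ by annihilating the morphisms which factor through $\BX$. Under suitable hypotheses the quotient inherits a triangulation, see \cite[sec.\ 4]{IY} and \cite[secs.\ 1, 2]{J}.

{\bf Cluster categories.} Let $Q$ be an orientation of a Dynkin diagram $\Delta$ and let $u\geq 1$. The $u$-cluster category is the orbit category
\[
  \sC_u(\Delta)=\sD^b(\operatorname{mod}kQ)/\tau^{-1}\Sigma^u ,
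\]
where $\tau$ is the Auslander-Reiten (AR) translation and $\Sigma$ the suspension, see \cite{BMRRT}, \cite{Keller}, and \cite{Thomas}.

{\bf The theorem} of J\o rgensen \cite{J} is that each $\sC_u(A_m)$ and each $\sC_u(D_m)$ is triangle equivalent to a quotient of a $1$-cluster category for $u$ odd, and of a $2$-cluster category for $u$ even. We reprove it in Corollaries \ref{cor:A} and \ref{cor:D}, and its versions for general parameters in Theorems \ref{thm:A}, \ref{thm:D}, and \ref{thm:E}. One hypothesis has to be amended. As stated in the arXiv version, whose numbering we follow, \cite[thm.\ 4.4]{J} includes some parameters for which its conclusion is false. Remark \ref{rmk:parity} shows that Theorem \ref{thm:D} covers precisely the others.

{\bf The proof.} As in \cite{J}, deleting rows from one AR quiver produces another. This gives an equivalence of $k$-linear categories, and the difficulty is to make it respect triangles. Now a triangle is the beginning of a projective resolution of a module over the category, and the meshes of the AR quiver resolve the simple modules. So the horseshoe lemma assembles all triangles from meshes. We perform the assembly in an auxiliary category which depends only on the quiver and maps to every Frobenius model. The result is therefore the same on both sides of the equivalence.

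{\bf Earlier work.} The proof in \cite{J} develops pretriangulated quotients and their AR theory, and then invokes Amiot's classification \cite[thm.\ 7.2]{Amiot}. Our Theorem \ref{thm:unique} takes the place of that classification. Its statement is essentially due to Amiot and Keller \cite{Keller2}, whose argument uses dg Morita theory and the universal property of dg orbit categories. Muro \cite{Muro} proved a more general result by Hochschild cohomology and obstruction theory. Related reconstructions from meshes, through dg algebras and their quotient categories, are due to Kalck and Yang \cite{KY} and Tomonaga \cite{Tomonaga}. The contribution here is a proof which needs none of these tools. About derived and cluster categories we quote only the three basic facts in Setup \ref{set:cluster}. The general criterion \cite[thm.\ 2.3]{J} for a quotient to be triangulated is neither used nor reproved.

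Several ingredients are borrowed. Viewing triangles as resolutions goes back to Heller \cite{Heller}. The auxiliary category is a Nakajima category in the sense of \cite{KS} and \cite{Scherotzke}. Lemma \ref{lem:exact} is a case of \cite[lem.\ 2.2]{J}, proved differently. The change of exact structure in Proposition \ref{pro:quotient} comes from relative homology \cite{AS}, compare \cite{ZZ}. Lemma \ref{lem:cluster} is known, see \cite{Amiot}, and its proof is a form of Riedtmann's knitting \cite{Riedtmann}.

Section \ref{sec:quotients} deals with quotients, and Section \ref{sec:framed} with the horseshoe construction. Section \ref{sec:unique} compares triangulations, and Section \ref{sec:clusters} draws the conclusions for cluster categories.

{\bf Background material.} The stable category $\uE$ of a Frobenius exact category $\sE$ is triangulated. Each conflation yields a distinguished triangle, naturally in the conflation, and up to isomorphism all distinguished triangles arise so \cite[sec.\ I.2]{Happel}. Triangulated categories of this form are called \emph{algebraic}. If $j\colon a\to I$ is an inflation and $f\colon a\to b$ is arbitrary, then $\binom fj\colon a\to b\oplus I$ is an inflation, and so is the component $b\to\Cok\binom fj$ of its cokernel \cite[prop.\ 2.12]{Buehler}.

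A \emph{translation quiver} is here a locally finite quiver $\Gamma$ without multiple arrows, with a permutation $\tau$ of the vertices such that there is an arrow $x\to y$ exactly when there is an arrow $y\to\tau^{-1}x$. These arrows form the \emph{mesh}
\[
  x\longrightarrow e_x\longrightarrow\tau^{-1}x,
  \qquad e_x=\textstyle\bigoplus_{x\to y}y .
\]
Let $\sM(\Gamma)$ be the additive hull of the path category of $\Gamma$, modulo the relations that each mesh has composite zero. It is graded by path length. If $\Gamma$ is finite and $\sM(\Gamma)$ is Hom-finite, then the arrows generate a nilpotent ideal. Hence $\sM(\Gamma)$ is Krull-Schmidt, its indecomposables are the vertices, and this ideal is its radical. In particular, a morphism out of $x$ factors through $x\to e_x$ unless it is a split monomorphism, and dually for morphisms into $\tau^{-1}x$.

We say that a Hom-finite triangulated category $\sT$ is \emph{presented by} a finite translation quiver $\Gamma$ if there is an equivalence $\sM(\Gamma)\to\sT$ taking each mesh to the first two morphisms of a distinguished triangle.

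\section{Quotient categories}
\label{sec:quotients}

The aim of this section is to show that presentations and Frobenius models survive the deletion of $\tau$-orbits.

\begin{Setup}
Let $\sE$ be a Frobenius category such that $\sT=\uE$ is presented by $\Gamma$. Let $X$ be a set of vertices with $\tau X=X$, let $\BX=\operatorname{add}X\subseteq\sT$, and let $\Gamma'$ be the full subquiver on the vertices outside $X$.
\end{Setup}

\begin{Lemma}
\label{lem:exact}
For a distinguished triangle $a\xrightarrow{f}b\xrightarrow{g}c\xrightarrow{\delta}\Sigma a$ in $\sT$, the following are equivalent.
\begin{enumerate}
\item[(i)] All morphisms from $a$ to objects of $\BX$ factor through $f$.
\item[(ii)] All morphisms from objects of $\BX$ to $c$ factor through $g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If (ii) fails, there are $x\in X$ and $\mu\colon\tau^{-1}x\to c$ with $\delta\mu\neq0$. Form a distinguished triangle $a\to b'\to\tau^{-1}x\xrightarrow{\delta\mu}\Sigma a$. Its middle morphism is not a split epimorphism, so factors through $e_x\to\tau^{-1}x$. Completing to a morphism of triangles gives $t\colon a\to x$ such that $\Sigma t\circ\delta\mu$ is the connecting morphism of the mesh at $x$, which is non-zero. Thus $\Sigma t\circ\delta\neq0$, and $t$ does not factor through $f$. The converse is dual.
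\end{proof}

Call such triangles \emph{$\BX$-exact}. The \emph{induced triangulation} of $\sT/\BX$, which is the one used in \cite{J}, is as follows. For each $a$, choose an $\BX$-exact triangle $a\to x_a\to\sigma a\to\Sigma a$ with $x_a\in\BX$. The suspension is $\sigma$. Any $\BX$-exact triangle $a\to b\to c\to\Sigma a$ maps to the chosen one by the identity on $a$, and the resulting diagrams $a\to b\to c\to\sigma a$ are distinguished, along with those isomorphic to them.

\begin{Proposition}
\label{pro:quotient}
This makes $\sT/\BX$ an algebraic triangulated category, presented by $\Gamma'$.
\end{Proposition}

\begin{proof}
Regard $\BX$ as a class of objects of $\sE$; it contains the projective-injectives. Consider the conflations whose triangles are $\BX$-exact. A morphism which factors through a projective-injective extends along every inflation and lifts along every deflation. So these conflations are described by condition (i) read in $\sE$, and equally by condition (ii) read in $\sE$. By the first description their inflations are closed under composition and pushout. By the second their deflations are closed under composition and pullback. Hence they form an exact structure on $\sE$, in which the objects of $\BX$ are injective and projective.

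Given $a$, let $f\colon a\to b$ be assembled from bases of the spaces $\sT(a,x)$ for $x\in X$, and let $j\colon a\to I$ be an inflation into an injective of the old structure. Then $\binom fj$ is an inflation of the new structure with target in $\BX$. Dually, $a$ receives a new deflation from $\BX$. Since $\BX$ is closed under summands, the new structure is Frobenius and $\BX$ is its class of projective-injectives. Its stable category is $\sT/\BX$. Happel's triangulation of it is obtained by mapping new conflations $a\to b\to c$ to new conflations $a\to x_a\to\sigma a$, so it is the induced triangulation.

Finally, annihilating the vertices in $X$ turns the mesh relations of $\Gamma$ into those of $\Gamma'$, so $\sT/\BX\simeq\sM(\Gamma')$. For $x\notin X$, the triangle of the mesh at $x$ satisfies (i). It therefore induces a distinguished triangle of $\sT/\BX$, which begins with the mesh of $\Gamma'$ at $x$.
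\end{proof}

\section{Framed meshes}
\label{sec:framed}

Here we construct complexes which depend only on a translation quiver, yet give distinguished triangles in every algebraic category it presents.

\begin{Setup}
\label{set:framed}
Let $\Gamma$ be a finite translation quiver for which $\sM=\sM(\Gamma)$ is Hom-finite. For each vertex $x$, add a \emph{frozen} vertex $x'$ and arrows $x\to x'\to\tau^{-1}x$. This gives the \emph{framed mesh}
\[
  x\longrightarrow e_x\oplus x'\longrightarrow\tau^{-1}x ,
\]
whose composite we denote by $\rho_x$. Let $\sR$ be the additive hull of the path category of the enlarged quiver, modulo the relations $\rho_x=0$ for $x\in\Gamma$. Annihilating the frozen vertices in $\sR$ gives $\sM$. Modules are covariant functors to vector spaces, and $\sM$-modules are viewed as $\sR$-modules vanishing on the frozen vertices.
\end{Setup}

A complex $a\xrightarrow{f}b\to c$ in a Frobenius category $\sE$ is a \emph{near conflation} if $f$ is an inflation and the induced morphism $\Cok f\to c$ is invertible in $\uE$. Substituting $c$ for $\Cok f$ gives a distinguished triangle $a\to b\to c\to\Sigma a$, natural with respect to chain maps of near conflations. A functor $\sR\to\sE$ is a \emph{realization} if it takes all framed meshes to near conflations.

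\begin{Lemma}
\label{lem:lift}
If $\uE$ is presented by $\Gamma$, then the functor $\sR\to\sM\to\uE$ lifts to a realization $\sR\to\sE$.
\end{Lemma}

\begin{proof}
Lift the vertices and arrows of $\Gamma$ to $\sE$ in any way. Fix a vertex $x$, and write $x\xrightarrow{f}e_x\xrightarrow{g}\tau^{-1}x$ for the lifted mesh. Choose an inflation $j\colon x\to I$ with $I$ injective, and let $(p,q)\colon e_x\oplus I\to K$ be the cokernel of $\binom fj$.

In $\uE$, both $p$ and $g$ are cones of $f$. So there is $s\colon K\to\tau^{-1}x$, invertible in $\uE$, such that $g-sp$ factors through an injective. As $p$ is an inflation, $g-sp=s'p$ for some $s'$ which factors through the same injective. Replacing $s$ by $s+s'$, we may assume $g=sp$.

Send $x\to x'\to\tau^{-1}x$ to $x\xrightarrow{j}I\xrightarrow{sq}\tau^{-1}x$. Then $\rho_x$ goes to $s(pf+qj)=0$, and the framed mesh goes to a near conflation. Each frozen vertex occurs in just one relation, so these choices can be made independently for all $x$.
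\end{proof}

A \emph{resolution} of an $\sM$-module $N$ will mean a complex $C=(a\to b\to c)$ in $\sR$ which every realization takes to a near conflation, together with an exact sequence
\begin{equation}
\label{equ:res}
  \sR(c,-)\to\sR(b,-)\to\sR(a,-)\to N\to0
\end{equation}
whose first two maps are induced by $C$.

\begin{Lemma}
\label{lem:horseshoe}
Every finite dimensional $\sM$-module has a resolution.
\end{Lemma}

\begin{proof}
The simple module at $x$ is resolved by the framed mesh at $x$. Only exactness at $\sR(e_x\oplus x',-)$ needs comment. Suppose $\sum_\alpha r_\alpha\alpha=0$ in $\sR$, where $\alpha$ runs through the arrows out of $x$. The only defining relation starting at $x$ is $\rho_x=\sum_\alpha\bar\alpha\alpha$, where $\bar\alpha$ is the arrow following $\alpha$ in the framed mesh. So in the path category we have $\sum r_\alpha\alpha=t\rho_x+\sum i_\alpha\alpha$, with each $i_\alpha$ in the ideal of relations. Sorting paths by their first arrow gives $r_\alpha=t\bar\alpha$ in $\sR$, as required.

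By induction on length, it remains to resolve an extension $N$ of two modules with resolutions. The horseshoe lemma gives a complex $C$ with an exact sequence \eqref{equ:res}, and $C$ is a termwise split extension of the two resolutions. A realization takes this to a termwise split exact sequence $C'\to C\to C''$ of complexes in $\sE$, with $C'$ and $C''$ near conflations. The first morphism of $C$ has the form
\[
  f=\begin{pmatrix}f'&*\\0&f''\end{pmatrix}
   =\begin{pmatrix}1&0\\0&f''\end{pmatrix}
    \begin{pmatrix}1&*\\0&1\end{pmatrix}
    \begin{pmatrix}f'&0\\0&1\end{pmatrix},
\]
so it is an inflation. By the $3\times3$ lemma \cite[cor.\ 3.6]{Buehler}, $\Cok f'\to\Cok f\to\Cok f''$ is a conflation. It maps to the split conflation $c'\to c\to c''$ of last terms, and the outer components are invertible in $\uE$. By the five lemma for triangles, so is $\Cok f\to c$.
\end{proof}

\section{Uniqueness of the triangulation}
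\label{sec:unique}

We keep Setup \ref{set:framed} and use resolutions to compare two triangulations.

\begin{Theorem}
\label{thm:unique}
Two algebraic triangulated categories presented by the same translation quiver $\Gamma$ are triangle equivalent.
\end{Theorem}

\begin{proof}
Transport both triangulations to $\sM$, and call the suspensions $\Sigma_1$ and $\Sigma_2$. By Lemma \ref{lem:lift}, a resolution $C$ gives in $\sM$ a distinguished triangle
\[
  a\xrightarrow{f}b\xrightarrow{g}c\xrightarrow{\delta_i(C)}\Sigma_ia
\]
of the $i$th triangulation, natural with respect to chain maps in $\sR$. The morphisms $f$ and $g$ are the images of those in $C$, so they do not depend on $i$. Annihilating the frozen vertices in \eqref{equ:res} shows that the module resolved by $C$ is $\Cok\sM(f,-)$.

\emph{The suspensions.} For each object $z$ of $\sM$, use Lemma \ref{lem:horseshoe} to choose a resolution $C_z=(a_z\to b_z\to c_z)$ of $\sM(z,-)$. Choose $r_z\colon a_z\to z$ which is sent to $\id_z$ by the surjection $\sM(a_z,-)\to\sM(z,-)$, and set
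\[
  \kappa_i(z)=\Sigma_ir_z\circ\delta_i(C_z)\colon c_z\to\Sigma_iz .
\]
In the exact sequence
\[
  \sM(\Sigma_ib_z,-)\to\sM(\Sigma_ia_z,-)\to\sM(c_z,-)\to\sM(b_z,-),
\]
the first map has cokernel $\sM(\Sigma_iz,-)$, and $\Sigma_ir_z$ gives a section of the projection onto it. Hence $\kappa_i(z)$ identifies $\sM(\Sigma_iz,-)$ with the kernel of the last map. In other words, $\kappa_1(z)$ and $\kappa_2(z)$ are both cokernels of $b_z\to c_z$ in $\sM$. So there is a unique isomorphism $\eta_z\colon\Sigma_1z\to\Sigma_2z$ with $\eta_z\kappa_1(z)=\kappa_2(z)$.

\emph{The connecting morphisms.} Let $C=(a\xrightarrow{f}b\to c)$ resolve $N$, and let $\mu\colon a\to z$ be a morphism of $\sM$. By the comparison lemma for projective resolutions, the module map $\sM(z,-)\xrightarrow{\mu^*}\sM(a,-)\to N$ is induced by a chain map $(\alpha,\beta,\gamma)\colon C\to C_z$ in $\sR$. Evaluating at $\id_z$ shows that $r_z\alpha$ and $\mu$ have the same image in $N(z)$, so their difference factors through $f$. Since $\Sigma_if\circ\delta_i(C)=0$, we get
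\[
  \Sigma_i\mu\circ\delta_i(C)=\Sigma_ir_z\circ\Sigma_i\alpha\circ\delta_i(C)=\kappa_i(z)\circ\gamma .
\]
As $\gamma$ does not depend on $i$, it follows that
\begin{equation}
\label{equ:key}
  \eta_z\circ\Sigma_1\mu\circ\delta_1(C)=\Sigma_2\mu\circ\delta_2(C).
\end{equation}
For $t\colon y\to z$, taking $C=C_y$ and $\mu=tr_y$ gives
\[
  \eta_z\circ\Sigma_1t\circ\kappa_1(y)=\Sigma_2t\circ\kappa_2(y)=\Sigma_2t\circ\eta_y\circ\kappa_1(y).
\]
The cokernel $\kappa_1(y)$ is an epimorphism, so $\eta$ is a natural isomorphism. Taking $\mu=\id_a$ in \eqref{equ:key} gives $\eta_a\delta_1(C)=\delta_2(C)$ for every resolution $C$.

\emph{The triangles.} Call $f\colon a\to b$ \emph{good} if, for one and hence every distinguished triangle $(f,g,\delta)$ of the first triangulation, $(f,g,\eta_a\delta)$ is distinguished in the second. Isomorphisms and morphisms $0\to w$ are good. A direct sum of two morphisms is good if and only if both summands are, because distinguished triangles are closed under direct sums and summands \cite[props.\ 1.2.1, 1.2.3]{Neeman}.

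Since $\sM$ is Krull-Schmidt, any $f$ is the direct sum of an isomorphism, a morphism $0\to w$, and a morphism giving the minimal projective presentation of $\Cok\sM(f,-)$. So whether $f$ is good depends only on this finite dimensional module. By Lemma \ref{lem:horseshoe} the module has a resolution, and we have just seen that the first morphism of a resolution is good. Thus all morphisms are good, and $(\id_{\sM},\eta)$ is a triangle equivalence.
\end{proof}

\section{Cluster categories}
\label{sec:clusters}

It remains to present the cluster categories and to match their quivers.

\begin{Setup}
\label{set:cluster}
Let $\Delta$ be a Dynkin diagram, with Coxeter number $h$ and involution $\nu$ as follows.
\[
\begin{array}{c|ccccc}
 \Delta&A_n&D_n&E_6&E_7&E_8\\ \hline
 h&n+1&2(n-1)&12&18&30\\
 \nu&\text{reflection}&\varphi^n&\text{reflection}&\id&\id
\end{array}
\]
Here $\varphi$ exchanges the two short arms of $D_n$. Give the vertices of $\Delta$ parities so that neighbours differ. The translation quiver $\BZ\Delta$ has vertices $(i,p)$, where $i\in\Delta$ and $p$ is an integer of the parity of $i$. It has arrows $(i,p)\to(j,p+1)$ for neighbours $i,j$, and $\tau^{-1}(i,p)=(i,p+2)$. Let $\sD$ be the bounded derived category of an orientation of $\Delta$. We use three standard facts.
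\begin{enumerate}
\item[(a)] There is an equivalence $\sM(\BZ\Delta)\to\sD$ identifying $\BZ\Delta$ with the AR quiver of $\sD$, and each indecomposable maps non-trivially to only finitely many others \cite[sec.\ I.5]{Happel}.
\item[(b)] On vertices, $\Sigma(i,p)=(\nu i,p+h)$, see \cite[table p.\ 359]{MY}.
\item[(c)] The category $\sC_u(\Delta)$ is algebraic triangulated, and the projection $\sD\to\sC_u(\Delta)$ is a triangle functor \cite[secs.\ 4, 9.3]{Keller}.
\end{enumerate}
\end{Setup}

By (b), the functor $F=\tau^{-1}\Sigma^u$ acts on vertices as the automorphism
\[
  \theta(i,p)=(\nu^ui,\;p+uh+2).
\]

\begin{Lemma}
\label{lem:cluster}
The category $\sC_u(\Delta)$ is presented by $\BZ\Delta/\langle\theta\rangle$.
\end{Lemma}

\begin{proof}
Identify $\sD$ with $\sM(\BZ\Delta)$. An arrow $\alpha\colon x\to y$ spans $\sD(x,y)$, so $F\alpha=\lambda_\alpha\theta(\alpha)$ with $\lambda_\alpha\in k^\times$. The only linear relation among the paths from $x$ to $\tau^{-1}x$ is that their sum is zero. Since $F$ preserves this relation, the product of the two scalars $\lambda$ along such a path depends only on $x$.

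This allows us to find $c_x\in k^\times$ with $\lambda_\alpha=c_y/c_x$ for all arrows $\alpha\colon x\to y$. Choose them on the columns $p=0,1$, which span a tree, and extend mesh by mesh in both directions. The $c_x$ form an isomorphism from the functor induced by $\theta$ to $F$. So $\sC_u(\Delta)$ is equivalent to the orbit category $\sM(\BZ\Delta)/\theta$, which is Hom-finite by (a). It is equivalent to $\sM(\BZ\Delta/\langle\theta\rangle)$ because paths and mesh relations lift uniquely to $\BZ\Delta$ once a starting vertex is chosen.

In $\sD$, the morphism $x\to e_x$ begins an AR triangle ending in $\tau^{-1}x$. As $\operatorname{End}(\tau^{-1}x)=k$, the second morphism of the mesh is a non-zero multiple of the second morphism of that triangle. So the meshes begin distinguished triangles in $\sD$, and by (c) also in $\sC_u(\Delta)$.
\end{proof}

\begin{Theorem}
\label{thm:main}
Let $\Delta'$ be a non-empty connected full subgraph of $\Delta$, with Coxeter number $h'$ and involution $\nu'$. Let $u,v$ be positive integers such that
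\[
  uh'=vh\qquad\text{and}\qquad(\nu')^ui=\nu^vi\quad\text{for all }i\in\Delta'.
\]
Let $\BX\subseteq\sC_v(\Delta)$ be the additive closure of the objects $(i,p)$ with $i\notin\Delta'$. Then $\sC_u(\Delta')$ is triangle equivalent to $\sC_v(\Delta)/\BX$ with its induced triangulation.
\end{Theorem}

\begin{proof}
The hypotheses say that the automorphism $\theta$ of $\BZ\Delta$ belonging to $v$ restricts to the automorphism $\theta'$ of $\BZ\Delta'$ belonging to $u$. By (c), Lemma \ref{lem:cluster}, and Proposition \ref{pro:quotient}, both categories are algebraic and presented by $\BZ\Delta'/\langle\theta'\rangle$. Apply Theorem \ref{thm:unique}.
\end{proof}

In the statements below, a quotient is always one of this form, with its induced triangulation.

\subsection*{Type A}

\begin{Theorem}
\label{thm:A}
If positive integers $u,v,m,n$ satisfy $u\geq v$, $u\equiv v\pmod 2$, and $u(m+1)=v(n+1)$, then $\sC_u(A_m)$ is triangle equivalent to a quotient of $\sC_v(A_n)$.
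\end{Theorem}

\begin{proof}
We have $m\leq n$ and $uh'=vh$. For $u,v$ even, Theorem \ref{thm:main} applies to any $A_m\subseteq A_n$. For $u,v$ odd, $n-m$ is even. Take the $m$ middle vertices of $A_n$, on which $\nu$ restricts to $\nu'$.
\end{proof}

\begin{Corollary}
\label{cor:A}
For all $u,m\geq1$, the category $\sC_u(A_m)$ is triangle equivalent to a quotient of a $1$-cluster category of type $A$ if $u$ is odd, and of a $2$-cluster category of type $A$ if $u$ is even.
\end{Corollary}

\begin{proof}
Choose $v\in\{1,2\}$ of the parity of $u$, and put $n=\frac uv(m+1)-1$.
\end{proof}

\subsection*{Type D}

\begin{Theorem}
\label{thm:D}
If integers $u\geq v\geq1$ and $m,n\geq4$ satisfy $u\equiv v\pmod 2$ and $u(m-1)=v(n-1)$, then $\sC_u(D_m)$ is triangle equivalent to a quotient of $\sC_v(D_n)$.
\end{Theorem}

\begin{proof}
We have $m\leq n$ and $uh'=vh$. Obtain $D_m$ by shortening the long arm of $D_n$. Then $(\nu')^u=\varphi^{um}$ and $\nu^v=\varphi^{vn}$, and these agree on $D_m$ because $um-vn=u-v$ is even.
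\end{proof}

\begin{Corollary}
\label{cor:D}
For all $u\geq1$ and $m\geq4$, the category $\sC_u(D_m)$ is triangle equivalent to a quotient of a $1$-cluster category of type $D$ if $u$ is odd, and of a $2$-cluster category of type $D$ if $u$ is even.
\end{Corollary}

\begin{proof}
Choose $v\in\{1,2\}$ of the parity of $u$, and put $n=\frac uv(m-1)+1$.
\end{proof}

\begin{Remark}
\label{rmk:parity}
Given $u(m-1)=v(n-1)$, our parity condition says that $um$ is odd if and only if $vn$ is odd. The hypothesis of \cite[thm.\ 4.4]{J} is only the implication from left to right, so it also allows, for instance, $(u,m,v,n)=(2,4,1,7)$. But both implications are necessary, even for a $k$-linear equivalence between $\sC_u(D_m)$ and the quotient of $\sC_v(D_n)$ by an arbitrary set of vertices.

Indeed, such an equivalence preserves the powers of the radical. Both categories are graded by path length and have no multiple arrows. So it gives an isomorphism of their quivers which preserves the vanishing of composites of two arrows. Put $\ell=u(m-1)+1$. The AR quivers of $\sC_u(D_m)$ and $\sC_v(D_n)$ each have exactly $\ell$ vertices with three successors. Hence these branch vertices and all their neighbours survive in the quotient.

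Write $y\rightsquigarrow y'$ if there is a path $y\to b\to y'$ through a branch vertex with composite zero. This forces $y'=\tau^{-1}y$, and $y\rightsquigarrow\tau^{-1}y$ does hold when $y$ lies on a short arm. All $\tau$-orbits have length $\ell$, except that the short arms form one orbit of length $2\ell$ when $\theta$ exchanges them. So the relation $\rightsquigarrow$ has a simple cycle of length $2\ell$ in the quotient exactly when $vn$ is odd, and in $\sC_u(D_m)$ exactly when $um$ is odd. Thus $um\equiv vn\pmod2$.
\end{Remark}

\subsection*{Type E}

\begin{Theorem}
\label{thm:E}
Let $u,v\geq1$. Up to triangle equivalence,
\begin{enumerate}
\item[(i)] $\sC_u(E_7)$ is a quotient of $\sC_v(E_8)$ if $3u=5v$;
\item[(ii)] $\sC_u(E_6)$ is a quotient of $\sC_v(E_8)$ if $2u=5v$ and $u$ is even;
\item[(iii)] $\sC_u(E_6)$ is a quotient of $\sC_v(E_7)$ if $2u=3v$ and $u$ is even.
\end{enumerate}
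\end{Theorem}

\begin{proof}
In each case $uh'=vh$, and both $(\nu')^u$ and $\nu^v$ are the identity.
\end{proof}

\subsection*{Mixed type}

Theorem \ref{thm:main} does not require $\Delta'$ and $\Delta$ to have the same type. For $u$ and $v$ even, it applies to every non-empty connected full subgraph $\Delta'\subseteq\Delta$ with $uh'=vh$.

\end{document}
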